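# A scaling law for the nearly-logarithmic decay of correlations in glass-forming liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical-Kerr-effect response of supercooled liquids follows an intermediate power law $t^{-x}$ with $x$ near unity. Mode-coupling theory has explained this as a non-universal feature. It is shown here that, close to an ordinary liquid-glass transition, the intermediate power law obeys a universal scaling law of its own. Its exponent falls short of the critical value $1+a$ by an amount proportional to $(T-T_c)^{1/3}$, and it is centered at a new time scale proportional to $(T-T_c)^{-1/(3a)}$. The slope of the loss spectrum has a similar deficit, larger by a universal factor. For overdamped dynamics with any finite number of correlators, these results are proved from the known decay law at $T_c$. Their extrapolation to $x=1$ is consistent with the exponents reported for Salol.

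---

An optical-Kerr-effect (OKE) experiment yields the response $\chi_A(t)\propto-d\phi_A/dt$, where $\phi_A$ is the correlator of the anisotropic polarizability [1]. Between the picosecond transient and the final relaxation, the data for several van-der-Waals liquids follow an intermediate power law $\chi_A\propto t^{-x}$ [2,3]. For Salol one finds $x=1.15$ at 247 K and $x\approx1$ at 257 K, the latter meaning that $\phi_A$ is linear in $\ln t$. For benzophenone, $x=0.80$ at 251 K [4]. The feature has also been identified with the excess wing of loss spectra and assigned a temperature-independent exponent [5]. This Letter derives the exponent, its temperature dependence and its time window from the mode-coupling theory (MCT) of the ideal glass transition.

MCT describes the transition at $T_c$ as a fold bifurcation [6]. Its scaling law for the plateau region predicts a crossover from $\chi_A\propto t^{-1-a}$ to $\chi_A\propto t^{-1+b}$, and the corrections that limit this law have been worked out [7,8]. Götze and Sperl [4] reproduced the OKE data with a two-correlator model. They traced the intermediate power law to the Cole-Cole peak of a strongly coupled variable [9,10], which allows any $x$ between $1-a$ and $1+a$, and they classified the phenomenon as generic but not universal. Sperl extended the Cole-Cole description to the microscopic theory and to the wing [11,12]. In that work the exponent emerges from fits or from evaluating crossover formulas for given parameters. It will be shown that the competition between two known corrections, one for short and one for long times, fixes $x$ by a universal law. The law does not require the Cole-Cole approximation or a particular model.

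Consider $M$ correlators, one of which is $\phi_A$, with $\phi_q(0)=1$ and

$$
\tau_q\dot\phi_q(t)+\phi_q(t)+\int_0^t m_q(t-t')\,\dot\phi_q(t')\,dt'=0,\qquad m_q(t)=F_q\big(V,\phi(t)\big).
\tag{1}
$$

Here $\tau_q>0$, and the $F_q$ are polynomials with non-negative coefficients $V$. The solution is unique and completely monotone, i.e., a positive superposition of exponentials [13]. In particular, $\chi_q=-\dot\phi_q$ is positive and decreasing, and its integral is at most one.

At a generic transition point $V^c$, the correlators $\phi^c_q$ tend to plateaus $0<f_q<1$. The matrix $C_{qk}=(1-f_q)^2\,\partial F_q/\partial\phi_k$, evaluated at $(V^c,f)$, has a simple eigenvalue 1 with right eigenvector $h>0$ and left eigenvector $\ell\ge0$. Choose $\sum_q\ell_qh_q^2/(1-f_q)=1$, and let $F''$ denote the second derivative with respect to $\phi$ at $(V^c,f)$. The exponent parameter and the separation parameter are

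$$
\lambda=\tfrac12\sum_q\ell_q(1-f_q)^2F_q''[h,h],\qquad
\sigma=\sum_q\ell_q(1-f_q)^2\big[F_q(V,f)-F_q(V^c,f)\big].
\tag{2}
$$

One has $1/2\le\lambda<1$, and $\lambda=\Gamma(1-a)^2/\Gamma(1-2a)$ defines $0<a<1/2$. The transition is crossed transversally, so that $\sigma\propto T_c-T$ and both $V-V^c$ and $\tau-\tau^c$ are $O(\sigma)$.

The asymptotic input is the published critical law with its leading correction [7,12]. For some $\eta>0$,

$$
\phi_q^c(t)=f_q+h_q\,z\,(1+K_qz)+O(t^{-2a-\eta}),\qquad z=(t_0/t)^a .
\tag{3}
$$

This formula concerns the single state $V^c$. It was obtained by asymptotic expansion and is not reproved here. Two further known quantities are the time $t_\sigma=t_0|\sigma|^{-1/2a}$ and the coefficient $A_1=1/\{2[\Gamma(1+a)\Gamma(1-a)-\lambda]\}$ [14].

Write $\partial=d/d\ln t$ and $K=K_A$, and define the local exponent $x(t)=-\partial\ln\chi_A$. The basic result is the following. Fix $2/3<\theta<1$ and put $t_\theta=t_0|\sigma|^{-\theta/2a}$. There are a constant $t_1$ and an $\eta>0$ such that, for small $\sigma$ of either sign and uniformly for $t_1\le t\le t_\theta$,

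$$
x(t)=1+a+2a\Big[Kz+\frac{A_1\sigma}{z^2}\Big]+O\Big(t^{-\eta}\Big[z+\frac{|\sigma|}{z^2}\Big]\Big).
\tag{4}
$$

The formula may be differentiated with respect to $\ln t$. Its proof is given after the consequences have been discussed.

A response appears as a power law where $x(t)$ is stationary. If $K\sigma<0$, Eq. (4) shows that $\partial x$ has a fixed sign, so the interval contains no such point. If $K\sigma>0$, then $\partial^2x$ has a fixed sign and there is exactly one, at $z^3\simeq2A_1\sigma/K$. On the liquid side, an intermediate power law therefore exists in this interval for $K<0$ and is absent for $K>0$. Its center $t_I$ and its exponent $x_I=x(t_I)$ obey

$$
\boxed{\;x_I=1+a-\Delta,\qquad \Delta\simeq3a\,\big(2A_1K^2|\sigma|\big)^{1/3},\qquad t_I\simeq t_0\Big|\frac{K}{2A_1\sigma}\Big|^{1/3a}.\;}
\tag{5}
$$

The sign $\simeq$ means equality up to a relative error that vanishes as a power of $|\sigma|$. Since $t_I\propto t_0^{1/3}t_\sigma^{2/3}$, the new scale separates from both the transient and the time $t_\sigma$. With $y=\ln(t/t_I)$ fixed, Eq. (4) becomes a scaling law,

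$$
\frac{1+a-x(t)}{\Delta}\simeq\frac{2e^{-ay}+e^{2ay}}{3},\qquad \Delta\simeq6aA_1\Big(\frac{t_I}{t_\sigma}\Big)^{2a}.
\tag{6}
$$

Neither relation refers to the probing variable. Both are fixed by $\lambda$, as the familiar scaling law is.

The cube root explains why the exponent $1+a$ is so hard to observe: halving $\Delta$ requires a state eight times closer to the transition. Equation (6) also explains the quality of the apparent power law. Integration gives

$$
\ln\frac{\chi_A(t)}{\chi_A(t_I)}=-x_Iy+\tfrac13a^2\Delta\,y^3+\dots,
\tag{7}
$$

with no quadratic term. For a small tolerance $\delta$, the power law thus holds for $|y|<(3\delta/a^2\Delta)^{1/3}$.

The loss spectrum $\chi_A''(\omega)=\int_0^\infty\chi_A(t)\sin\omega t\,dt$ behaves similarly. For $K<0$ and $\sigma<0$, its slope has a local maximum at a frequency of order $1/t_I$:

$$
\max\frac{d\ln\chi_A''}{d\ln\omega}=a-\Delta',\qquad \Delta'\simeq\rho\,\Delta,\qquad \rho^3=\frac{\pi a}{2\lambda^2}\cot\frac{\pi a}{2}.
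\tag{8}
$$

One gets $\rho=1.23$ for $\lambda=0.70$ and $\rho=1.20$ for $\lambda=0.73$. A pure power law would give the slope $x_I-1$, which corresponds to $\rho=1$. The OKE exponent and the wing exponent are therefore distinct, and Eq. (8) relates them without any parameter other than $\lambda$.

For the model of Ref. [4], one has $m=v_1\phi+v_2\phi^2$ and $m_A=v_A\phi\phi_A$ [15,16]. Here $f=1-\lambda$, $h=\lambda$, $f_A=1-1/(v_Af)$ and $h_A=h(1-f_A)/f$. Let $\kappa$ be the correction amplitude of $\phi$, which is small near $\lambda=0.7$ [12]. The amplitude $K_m$ of $m_A$ satisfies $K_m=(1-f_A)(K+\lambda/f)+f_A\kappa$ and $K=K_m-\lambda^2/f$ [4,12]. Eliminating $K_m$ yields

$$
K=\kappa-\lambda\Big(\frac1f-\frac1{f_A}\Big).
\tag{9}
$$

For small $\kappa$, the intermediate power law thus appears once the plateau of the probe exceeds that of the density fluctuations. Its parameters saturate as $v_A\to\infty$.

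Logarithmic decay corresponds to $x_I=1$, i.e., to $\Delta=a$. Equation (5) places it at

$$
\sigma^*\approx-\frac{1}{54A_1K^2}.
\tag{10}
$$

For $\lambda=0.70$ and $v_A=20$, one has $K\approx-1.5$, $A_1\approx1.0$ and $\sigma^*\approx-0.008$. For $a=0.31$, Eq. (7) gives about two decades of $1/t$ decay within $\pm10\%$.

Equation (10) is an extrapolation, because the small quantities in Eq. (4) then take the values $|K|z=1/3$ and $A_1|\sigma|/z^2=1/6$. Its accuracy can be tested for $f\to0$ at fixed $f_A$, where the slow-variation expansion of Ref. [10] applies. Put $\sigma=-\mu f^3$ and $\zeta=\pi^2/6$. In leading order of that expansion,

$$
\zeta a^2=f,\qquad \zeta(\partial\phi)^2=\phi\,[(\phi-f)^2+\mu f^2],\qquad 1-\phi_A=\frac1{v_A\phi}.
$$

With $j=f/\phi$ and $Q(j)=j[(1-j)^2+\mu j^2]$, this gives $t\chi_A\propto\partial j=a\sqrt Q$ and $x=1-aQ'/(2\sqrt Q)$ for all $\mu$. The maximum of $x$ equals one when $Q'=1-4j+3(1+\mu)j^2$ has a double zero, which happens at $\mu=1/3$. In the same limit $A_1=1/(4f)$ and $\kappa=1/(2f)=-K$, so Eq. (5) reads $\Delta=\frac32a\mu^{1/3}$. At $\mu=1/3$ this is $1.04\,a$ instead of $a$, an error of 4%.

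For Salol, Ref. [4] finds $a=0.31$ and $T_c\approx245$ K. If the amplitude in Eq. (5) is fixed by the $1/t$ law at 257 K, the exponent at 247 K should be

$$
x_I=1.31-0.31\,(2/12)^{1/3}=1.14 .
$$

The reported value is 1.15. This is only a consistency check. It involves two temperatures, the measured slopes are averages over finite intervals, and a shift of $T_c$ by 1 K changes the estimate by up to 0.03. The benzophenone value corresponds to $\Delta>a$ and lies beyond the range tested above.

At $\sigma^*$, Eq. (8) extrapolates to a maximal spectral slope $(1-\rho)a\approx-0.06$. The spectrum then has a wing but no $\beta$ peak. A peak requires a separation smaller by the factor $\rho^3\approx1.8$. This may be one reason why the peak escaped notice in spectra, a question left open in Ref. [4].

To prove Eq. (4), set $t_0=1$ and $u=1+t$. A star denotes convolution on $[0,t]$. Products and inequalities of vectors are understood componentwise, and constants in error terms do not depend on the state.

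The Laplace transform of Eq. (1) is $\hat\chi=1/(1+s\tau+s\hat m)$. Subtracting this formula for the states $V$ and $V^c$ gives an exact equation for $D=\phi^c-\phi$:

$$
D=\chi^c*\chi*(WD+S)+(\tau^c-\tau)\,\chi^c*\chi .
\tag{11}
$$

Here $S(t)=F(V^c,\phi)-F(V,\phi)$, and $W(t)=\int_0^1F'(V^c,\phi^c-\xi D)\,d\xi$ is a matrix with non-negative elements. Define $LZ=Z-\chi^c*\chi*(WZ)$. Let $L^c$ be the same operator for $V=V^c$, with $W^c=F'(V^c,\phi^c)$ and kernel $k=\chi^c*\chi^c$.

Consider first the action of $L^c$ on powers of $t$. Because $\chi^c$ decreases, Eq. (3) implies $\chi^c=O(u^{-1-a})$. The same bound holds for $k\le2\chi^c(t/2)$ and for $\dot W^c$. Let $n$ be any kernel with this bound and with integral $n_0$, and let $|Z|+t|\dot Z|=O(t^r)$ with $r>-1$. Then, for $t\ge1$,

$$
n*Z=n_0Z+O(t^{r-a}).
\tag{12}
$$

Indeed, for $t'<t/2$ one has $|Z(t-t')-Z(t)|=O(t^{r-1}t')$, and for $t'>t/2$ one has $n(t')=O(t^{-1-a})$.

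The tail of $k$ is $\int_t^\infty k=(1-f)(\phi^c-f)+\chi^c*(\phi^c-f)$. By Eq. (12), this equals $2(1-f)ht^{-a}+O(t^{-2a})$. Partial integration then gives, for $p>0$,

$$
k*t^p=(1-f)^2t^p-2(1-f)hB_p\,t^{p-a}+O(t^{p-2a}),\qquad B_p=\frac{\Gamma(1-a)\Gamma(1+p)}{\Gamma(1+p-a)} .
$$

Moreover, $W^ch=h/(1-f)^2+F''[h,h]\,t^{-a}+O(t^{-2a})$. Applying Eq. (12) to the terms that contain $W^c-W^c(\infty)$, one obtains

$$
L^c(ht^p)=g(p)\,t^{p-a}+O(t^{p-2a}),\qquad L^c(Yu^r)=(1-C)Yu^r+O(u^{r-a}).
\tag{13}
$$

In the second formula, $Y$ is any constant vector and $-1<r\le0$. In the first,

$$
g(p)=\frac{2B_ph^2}{1-f}-(1-f)^2F''[h,h].
$$

Equation (2) gives $\ell\cdot g(p)=2(B_p-\lambda)$. This is positive, since $B_p$ increases from $B_0=1$. In particular, $\ell\cdot g(a)=1/A_1$.

Next, compare $L$ with $L^c$. Let $d(t)$ be the maximum of $|D_q(t')|$ over all $q$ and all $t'\le t$. Then $W-W^c=O(d)$. Also $\chi-\chi^c=\dot D$, and partial integration gives

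$$
|\dot D*Z|\le d(t)\Big[|Z(0)|+\int_0^t|\dot Z|\,dt'\Big].
$$

Since $W^c$ is bounded and monotone, replacing $L^c$ by $L$ in Eq. (13) adds errors $O(d\,u^p)$ and $O(d)$, respectively.

The source in Eq. (11) is treated in the same way. Put $S_\infty=F(V^c,f)-F(V,f)$, so that $S-S_\infty=O(|\sigma|[u^{-a}+d])$. The last term of Eq. (11) is $O(|\sigma|/u)$, because $\chi^c*\chi\le\chi^c(t/2)+\chi(t/2)$ and $\chi\le\min(1/\tau,1/t)$. Hence

$$
LD=(1-f)^2S_\infty+O\big(|\sigma|[u^{-a}+d]\big).
\tag{14}
$$

Now choose $0<p<a$ with $\theta(3a-p)<2a$. Then $|\sigma|u^{3a-p}\to0$ uniformly for $t\le t_\theta$. Introduce an approximate solution $P$ and a barrier $E$:

$$
P=-A_1\sigma h\,t^a+X,\qquad E=ht^p+Yu^{p-a}.
$$

The constant vectors $X$ and $Y$ solve

$$
(1-C)X=(1-f)^2S_\infty+A_1\sigma g(a),\qquad (1-C)Y=2\beta\,(1,\dots,1)-g(p).
$$

The first right-hand side is orthogonal to $\ell$ by Eq. (2), so a solution $X=O(\sigma)$ exists. The second is orthogonal to $\ell$ for a suitable $\beta>0$. Adding a multiple of $h$ makes $Y>0$. Equations (13) and (14) show that there are constants $t_1$ and $c_1$ such that, for $t\ge t_1$,

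$$
|L(D-P)|\le c_1|\sigma|\,(u^{-a}+d\,u^a),\qquad LE\ge\beta u^{p-a}-c_1d\,u^p .
\tag{15}
$$

On $[0,t_1]$, Gronwall's inequality applied to Eq. (11) gives $D=O(\sigma)$. One can therefore fix $N>2c_1/\beta$ such that $|D-P|<N|\sigma|E$ on that interval.

Suppose that this inequality first fails at some $t^*\le t_\theta$. Then one of the two functions $Z=N|\sigma|E\mp(D-P)$ has a component $Z_q$ that vanishes at $t^*$, while $Z\ge0$ on $[0,t^*]$. Positivity of the kernel implies $(LZ)_q(t^*)\le0$. On the other hand, $d\le c_2|\sigma|u^a$ up to $t^*$, with $c_2$ independent of $\sigma$. Equation (15) then gives, at $t^*$,

$$
LZ\ge|\sigma|u^{p-a}\Big[N\beta-c_1-c_1c_2(N+1)\,|\sigma|u^{3a-p}\Big].
$$

This is positive for small $\sigma$, which is a contradiction. Thus $D=-A_1\sigma ht^a+O(|\sigma|u^p)$ for all $t\le t_\theta$. Combining this with Eq. (3), and reducing $\eta$ if necessary, one finds for $1\le t\le t_\theta$

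$$
\phi_A=f_A+h_A\Big[z+Kz^2+\frac{A_1\sigma}{z}\Big]+R,\qquad R=O\Big(t^{-\eta}\Big[z^2+\frac{|\sigma|}{z}\Big]\Big).
\tag{16}
$$

The explicit terms agree with the known expansions [7,14]. The uniform bound on $R$ is what permits differentiation. Complete monotonicity bounds every $\partial^n\phi_A$ by a constant, so every $\partial^nR$ is bounded as well. On an interval of unit length in $\ln t$, the Landau-Kolmogorov inequality gives

$$
\|\partial^iR\|\le\text{const}\cdot\|R\|^{1-i/n}.
$$

The bound on $R$ in Eq. (16) is at least of order $t^{-2a-\eta}$. Taking $n$ large therefore costs only an arbitrarily small power of $t$. Any fixed number of derivatives of $R$ obeys the same bound with a smaller $\eta$. Consequently,

$$
t\chi_A=ah_Az\Big[1+2Kz-\frac{A_1\sigma}{z^2}+O\Big(t^{-\eta}\Big[z+\frac{|\sigma|}{z^2}\Big]\Big)\Big].
\tag{17}
$$

Both $z$ and $|\sigma|/z^2$ are bounded by negative powers of $t$ for $t\le t_\theta$. Taking the logarithmic derivative of Eq. (17) proves Eq. (4).

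For the spectrum, let $\omega$ be of order $1/t_I$ and put $w=\omega^a$. The sine transform of the explicit terms in Eq. (17) is

$$
h_A\Gamma(1-a)\sin\frac{\pi a}2\,\Big[w+k_aKw^2-\frac{\Gamma(1+a)}{\Gamma(1-a)}\frac{A_1\sigma}{w}\Big],
\tag{18}
$$

where $k_a=2\Gamma(1-a)\cos(\pi a/2)/\lambda$ is the factor found for the critical spectrum in Ref. [12].

The remainder is $O(\omega^{2a+\eta})$ for some $\eta>0$. For $t<1/\omega$, this follows from $|\sin\omega t|\le\omega t$. For $1/\omega<t<t_\theta$, it follows from one partial integration. Beyond $t_\theta$, the function $\chi_A$ and each explicit term are monotone and contribute $O(t_\theta^{-1-a}/\omega)$. This is small enough if $\theta$ is chosen with $3\theta(1+a)/2>1+2a$.

The derivatives of $\chi_A''$ with respect to $\ln\omega$ are bounded, again by complete monotonicity, so Eq. (18) may be differentiated as before. It has the form of Eq. (17) with $K$ replaced by $k_aK/2$ and $\sigma$ by $\sigma\,\Gamma(1+a)/\Gamma(1-a)$. Inserting these replacements into Eq. (5) proves Eq. (8).

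The existence of an exactly logarithmic point does not depend on the extrapolation in Eq. (10). Let all couplings increase continuously from $V=0$ to $V^c$ at fixed $\tau_q$, through liquid states and without meeting another singularity. Then some state on this path has a time at which $x=1$ and $\partial x=0$. Around that time, $\phi_A$ is linear in $\ln t$ up to terms of fourth order.

The argument uses two more published results: such liquid states decay exponentially [13], and the scaling law for the plateau region holds near $V^c$ [7]. Equation (11) is valid for any two states and has $S\ge0$ if their couplings are ordered, so the correlators increase along the path. Up to any state short of $V^c$, they therefore share an exponential bound and hence a positive lower bound $\gamma$ on their relaxation rates. Complete monotonicity gives

$$
\gamma t\le x(t)\le t\,[1+m_A(0)]/\tau_A .
$$

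The zeros of $x-1$ thus stay in a compact interval of positive times, and their number can change only through a multiple zero. For $V=0$ there is one zero. Near $V^c$ there are at least three, because $x$ rises to nearly $1+a$, falls to nearly $1-b$, and finally diverges. A multiple zero must therefore occur. This argument does not locate the point, which is the purpose of Eq. (10).

In summary, the intermediate power law near a fold singularity is governed by a scaling law with the deficit $\Delta\propto(T-T_c)^{1/3}$, the time scale $t_I\propto(T-T_c)^{-1/3a}$ and the master function of Eq. (6). The coupling of the probing variable enters only through the amplitude $K$. Given the critical law, Eqs. (4)–(6) and (8) have been proved for overdamped dynamics. The explicit terms of Eq. (16) are known not to depend on the transient except through $t_0$. The results therefore extend to inertial equations, such as those of Ref. [4], at the usual level of asymptotic matching, although the proof given here does not. Hopping processes, which are absent from the ideal theory, will limit the approach to $T_c$ in real liquids. The most direct test is to plot $(1+a-x_I)^3$ against temperature, with $x_I$ read off as the stationary slope of the total response. The plot should approach a straight line through $T_c$, and light-scattering spectra of the same sample should yield a line steeper by the factor $\rho^3$.
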